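\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ZBP}{\mathbb Z_{\beta}^+}
\newcommand{\ZMB}{\mathbb Z_{-\beta}}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\pr}[1]{\langle #1\rangle}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title{Languages of integers and isomorphisms of transformations in positive- and negative-base number systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the R\'enyi number system with base $\beta$ and the Ito--Sadahiro system with base $-\beta$. Dombek, Mas\'akov\'a and V\'avra determined the bases for which the sets $\ZBP$ and $\ZMB$ of integers in the two systems are generated by conjugated morphisms. We prove that for no other base do the two sequences of distances have the same language, and that one inclusion of the languages already characterizes these bases. If scaling and reflection are allowed, exactly one more base appears, the square of the golden ratio. We also find all $\beta>1$ for which the $\beta$- and $(-\beta)$-transformations are measurably isomorphic. The answer disproves a conjecture of Kalle and corrects the known classification below the golden ratio.
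\end{abstract}

\section{Introduction}\label{sec_intro}

Among the bases of R\'enyi number systems~\cite{Ren57}, a special place belongs to the confluent Parry numbers, the zeros $\beta>1$ of
\begin{equation}\label{eq:confluent}
x^d-mx^{d-1}-\cdots-mx-n\,,\qquad d\geq1,\ m\geq n\geq1\,.
\end{equation}
By a result of Frougny~\cite{Fr92}, for these bases every sum of non-negative powers of $\beta$ with coefficients in the digit set belongs to the set $\ZBP$ of non-negative $\beta$-integers. The corresponding question for the negative bases of Ito and Sadahiro~\cite{IS09} concerns the set $\ZMB$ of $(-\beta)$-integers and the spectrum
\[
X(-\beta)=\Big\{\sum_{j=0}^N a_j(-\beta)^j : N\geq0,\ a_j\in\Z,\ 0\leq a_j\leq\beta\Big\}\,.
\]
It was solved for quadratic bases by Mas\'akov\'a and V\'avra~\cite{MV14}, and in general by Dombek, Mas\'akov\'a and V\'avra~\cite{DMV15}. They show that $\ZMB=X(-\beta)$ exactly when $\varphi^2$ and $\psi^2$ are conjugated, where $\varphi$ is the canonical morphism generating $\ZBP$ and $\psi$ is the antimorphism generating $\ZMB$.

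Conjugation implies that $\ZBP$ and $\ZMB$ look locally the same. It is, however, a property of the generating morphisms, and it leaves open whether the two sets can look the same for some other reason. To state the question, let $\LL(Y)$ denote the language of a discrete set $Y\subset\R$, i.e.\ the set of finite words formed by the lengths of consecutive gaps of $Y$, read from left to right. The letters are the lengths themselves. For which $\beta$ is $\LL(\ZMB)=\LL(\ZBP)$? Below $\tau=\frac12(1+\sqrt5)$ one has $\ZMB=\{0\}$, so the following theorem covers all bases of interest.

\begin{thm}\label{thm_main}
Let $\beta\geq\tau$. The following conditions are equivalent:
\begin{enumerate}
\item[(1)] $\beta$ is a zero of~\eqref{eq:confluent}, with $n=m$ if $d$ is even.
\item[(2)] $\varphi^2$ and $\psi^2$ are conjugated.
\item[(3)] $\ZMB=X(-\beta)$.
\item[(4)] $\LL(\ZMB)=\LL(\ZBP)$.
\item[(5)] $\LL(\ZMB)\subset\LL(\ZBP)$.
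\end{enumerate}
Moreover, if $\beta$ does not satisfy (1) and $\LL(\ZMB)\subset\LL(c\ZBP)$ for some real $c\neq0$, then $\beta=\tau^2$ and $|c|=\tau$. For this base, $\LL(\ZMB)=\LL(\tau\ZBP)$.
\end{thm}

The equivalence of (1), (2), (3) and the implication $(1)\Rightarrow(4)$ are from~\cite[Theorem~1 and Section~3]{DMV15}. What we add is $(5)\Rightarrow(1)$ and the statement about similar copies. No periodicity of the expansions associated with $\beta$ is assumed.

The two systems can also be compared through their transformations $T_\beta$ and $T_{-\beta}$, each taken with its absolutely continuous invariant probability measure. Kalle~\cite{Kal14} proved that they are measurably isomorphic for multinacci numbers, and stated that these are the only such bases in $(1,2)$; see also~\cite{HLS26}. Her conjecture for general $\beta$, as recorded in~\cite[Section~6]{DMV15}, is that an isomorphism exists exactly for confluent Parry numbers. We obtain the complete answer in terms of the sequences
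\begin{equation}\label{eq:orbits}
t_0=s_0=1\,,\qquad t_{j+1}=\{\beta t_j\}\,,\qquad s_{j+1}=\{-\beta s_j\}\,,
\end{equation}
where $\{x\}=x-\lfloor x\rfloor$, and of the R\'enyi expansion of unity $d_\beta(1)=d_1d_2\cdots$, where $d_j=\lfloor\beta t_{j-1}\rfloor$.

\begin{thm}\label{thm_iso}
Let $\beta>1$. The transformations $T_\beta$ and $T_{-\beta}$ are measurably isomorphic if and only if one of the following holds:
\begin{enumerate}
\item[(a)] the sequence $(t_j)$ is non-increasing, or equivalently $d_1\geq d_2\geq d_3\geq\cdots$;
\item[(b)] the sequence $(s_j)$ is non-increasing;
\item[(c)] $d_\beta(1)=(10)^p10^\omega$ for some $p\geq1$.
\end{enumerate}
\end{thm}

Each of the three families contains non-confluent bases, so the conjecture is false. Family (c) lies in $(1,\tau)$ and is missing from~\cite{Kal14}; we explain why in Section~\ref{sec_comments}.

Section~\ref{sec_prelim} fixes the notation for both systems. In Section~\ref{sec_gaps} we study how a gap of $\ZMB$ is subdivided after multiplication by $-\beta$. Theorem~\ref{thm_main} is proved in Section~\ref{sec_language} and Theorem~\ref{thm_iso} in Section~\ref{sec_iso}. Examples and remaining questions are collected in Section~\ref{sec_comments}.

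\section{Preliminaries}\label{sec_prelim}

We write $\widetilde w$ for the mirror image of a word $w$. When the number $1$ serves as a letter, we print it as $\one$. Letters smaller than $1$ are called \emph{short}.

\subsection{R\'enyi $\beta$-expansions}

The $\beta$-transformation is $T_\beta(x)=\{\beta x\}$ on $[0,1)$, and $\ZBP=\bigcup_{i\geq0}\beta^iT_\beta^{-i}(0)$. The gap lengths of $\ZBP$ are the non-zero numbers $t_j$. Their sequence is the fixed point $u_\beta=\lim\Phi^N(\one)$ of the morphism
\[
\Phi(g)=\one^{\lfloor\beta g\rfloor}\{\beta g\}\,,
\]
where the last letter is omitted if it is zero~\cite{Thu89,Fab95}. This is the canonical morphism, written with lengths as letters. We put $\LL^+=\LL(\ZBP)$ and call the words $\Phi(t_j)$ \emph{blocks}. The word $u_\beta$ is a concatenation of blocks, and a short letter always ends a block.

The base $\beta$ is a Parry number if $(t_j)$ takes finitely many values. In this case $\Phi$ is primitive. Hence $u_\beta$ is uniformly recurrent, and the frequencies of letters in its factors converge uniformly as the length of the factor grows~\cite[Chapter~5]{Que10}. If $\beta$ is not a Parry number, the $t_j$ are positive and distinct.

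\subsection{Ito--Sadahiro $(-\beta)$-expansions}

Put $r=\frac1{\beta+1}$ and $\ell=r-1=-\beta r$. The transformation $T=T_{-\beta}$ sends $x\in[\ell,r)$ to the number in $[\ell,r)$ congruent to $-\beta x$ modulo $1$. Following the approach of Steiner~\cite{Ste12}, we describe $\ZMB$ through the dynamics of $T$; for a description by digit strings see~\cite{ADMP12}. The fractional part of the $(-\beta)$-expansion of $x\in\R$ has the value
\[
f(x)=T^N\big(x/(-\beta)^N\big)\,,
\]
where $N\geq0$ is any integer such that $x/(-\beta)^N\in(\ell,r)$. Thus
\begin{equation}\label{eq:f}
\ZMB=f^{-1}(0)\,,\qquad f(-\beta x)=T(f(x))\,,\qquad f(x)=x\ \text{ on }(\ell,r)\,.
\end{equation}
On a bounded interval, $f$ has finitely many discontinuities and slope $1$ between them. The next lemma allows us to ignore its values at these points.

\begin{lem}\label{lem_limits}
A real number $x$ belongs to $\ZMB$ if and only if $f(x-)=0$ or $f(x+)=0$.
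\end{lem}

\begin{proof}
Let $y=x/(-\beta)^N\in(\ell,r)$. If $T^i(y)\neq\ell$ for $1\leq i\leq N$, then $f$ is continuous at $x$. Otherwise take the least $i$ with $T^i(y)=\ell$ and put $j=N-i$. Define $c_{-1}=r$ and $c_p=\lim_{z\downarrow\ell}T^p(z)$ for $p\geq0$. Since $T(z)\downarrow\ell$ as $z\uparrow r$, the one-sided limits of $f$ at $x$ are $c_j$ and $c_{j-1}$, while $f(x)=T^j(\ell)$.

If $\ell$ is not periodic under $T$, then $c_p=T^p(\ell)$ for all $p\geq0$, and $c_{j-1}=0$ implies $c_j=0$. If $\ell$ is periodic, then so is the sequence $(c_p)$, and neither orbit contains the fixed point $0$. The statement holds in both cases.
\end{proof}

We say that an interval $(x,x+b-a)$ has \emph{profile} $\pr{a,b}$ if $f(x+\xi)\equiv a+\xi\pmod 1$ for all but finitely many $\xi\in(0,b-a)$. Profiles of adjacent intervals are concatenated, and empty pieces $\pr{a,a}$ are dropped. By Lemma~\ref{lem_limits}, the $(-\beta)$-integers inside an interval with profile $\pr{a_1,b_1}\cdots\pr{a_p,b_p}$ correspond to the integers in the closed intervals $[a_i,b_i]$. By~\eqref{eq:f}, if $\ell\leq a_i<b_i\leq r$ for all $i$, then multiplication by $-\beta$ changes the profile as follows:
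\begin{equation}\label{eq:rule}
\pr{a_1,b_1}\cdots\pr{a_p,b_p}\ \longmapsto\ \pr{-\beta b_p,-\beta a_p}\cdots\pr{-\beta b_1,-\beta a_1}\,.
\end{equation}

Since $-\beta\ZMB\subset\ZMB$, for every gap $G$ of $\ZMB$ the interval $-\beta G$ is divided into gaps. We call it the \emph{image} of $G$. The word formed by the lengths of these gaps depends only on the profile of $G$.

A gap with profile $\pr{0,1}=\pr{0,r}\pr{\ell,0}$ is called \emph{standard}. Let $\beta\geq\tau$. For $0<\xi<1$ we have $-\xi/\beta\in(\ell,0)$, so $(0,1)$ is a standard gap. Every gap lies in one of its iterated images. The image of a standard gap has profile $\pr{0,\beta^2r}\pr{\ell,0}$, and so its word is
\begin{equation}\label{eq:standard}
\one^a(\beta-a)\,,\qquad\text{where }a=\lfloor\beta^2r\rfloor=\lfloor\beta-1+r\rfloor\geq1\,.
\end{equation}
The first $a$ gaps are standard. In particular, $(-\beta,1-\beta)$ is standard, and its iterated images provide standard gaps arbitrarily far on both sides of $0$.

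\section{Gaps between $(-\beta)$-integers}\label{sec_gaps}

For integer $\beta$ we have $\ZMB=\Z$ and Theorem~\ref{thm_main} is trivial. In this section and the next, $\beta\geq\tau$ is not an integer. We put $\LL=\LL(\ZMB)$ and write
\[
d_\beta(1)=m^kn\cdots\,,\qquad m=\lfloor\beta\rfloor\,,\quad k\geq1\,,\quad 0\leq n<m\,.
\]
For $0<u\leq r$ and $0<v\leq\beta r$, consider the profiles
\[
A_u=\pr{0,u}\pr{-\beta u,0}\,,\qquad B_v=\pr{0,\{\beta v\}}\pr{-v,0}\,.
\]
Standard gaps have profile $A_r$. Rule~\eqref{eq:rule} gives the following.
\begin{enumerate}
\item[(i)] Let $v=\beta u$. The image of $A_u$ consists of $\lfloor\beta v\rfloor$ standard gaps followed by a gap $B_v$.
\item[(ii)] If $u=\{\beta v\}\leq r$, the image of $B_v$ consists of $\lfloor\beta v\rfloor$ standard gaps followed by a gap $A_u$, which is absent when $u=0$.
\item[(iii)] If $\{\beta v\}>r$, put $w=1-\{\beta v\}\in(0,\beta r)$. Then $B_v=\pr{0,r}\pr{\ell,-w}\pr{-v,0}$, and its image has profile $\pr{0,\beta v}\pr{\beta w,\beta^2r}\pr{\ell,0}$.
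\end{enumerate}

\begin{prop}\label{p_structure}
Suppose that all gaps of $\ZMB$ have length at most $1$. Then one of the following holds:
\begin{enumerate}
\item[(I)] for every gap, of length $g$ say, the word of its image is $\Phi(g)$;
\item[(II)] the word of some image ends with $g'\one^bt_1$, where $g'$ is short and $b<m$.
\end{enumerate}
\end{prop}

\begin{proof}
In~\eqref{eq:standard} we must have $a=m$. Hence $m\leq\beta^2r<m+1$, and a gap $B_{\beta r}$ has length $t_1$. Assume that (II) fails. We show that the image of a gap of length $g$ with profile $A_u$ or $B_v$ has word $\Phi(g)$, and again consists of gaps with such profiles. Since all gaps descend from $(0,1)$, this proves (I).

In cases (i) and (ii), all gaps of the image except possibly the last have length $1$, and the last has length at most $1$. Their total length is $\beta g$, so the word is $\Phi(g)$.

Consider case (iii). If $\beta w>m$, there is no integer in $[\beta w,\beta^2r]$, and the last gap of the image has length
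\[
\{\beta v\}+(\beta^2r-\beta w)+\beta r=1+(\beta+1)(\beta r-w)>1\,,
\]
which is excluded. Therefore $\beta w\leq m$, and the word of the image is
\[
\one^{\lfloor\beta v\rfloor}\,g'\,\one^{m-\lceil\beta w\rceil}\,t_1\,,\qquad g'=\{\beta v\}+\lceil\beta w\rceil-\beta w>0\,.
\]
As $w>0$ and (II) fails, $g'=1$. This means that $\{\beta v\}=\{\beta w\}$, so the gap of length $g'$ is standard. The image thus consists of standard gaps followed by $B_{\beta r}$, and its word is $\Phi(g)$.
\end{proof}

\begin{prop}\label{p_words}
Suppose that all gaps of $\ZMB$ have length at most $1$. If $t_k>0$, then $k$ is even. If $t_{k+1}>0$, then $\LL$ contains the words
\[
t_1\one^mt_k\qquad\text{and}\qquad t_1\one^nt_{k+1}\one^m\,.
\]
\end{prop}

\begin{proof}
Let $t_k>0$. Put $G_0=(0,1)$ and let $G_{j+1}$ be the last gap in the image of $G_j$. We claim that for $j\leq k$ the gap $G_j$ has length $t_j$, and falls under (i) for even $j$ and under (ii) for odd $j$.

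Suppose this holds for some $j<k$. The image of $G_j$ has length $m+t_{j+1}$, where $0<t_{j+1}<1$. Hence $\lfloor\beta v\rfloor=m$ in (i) or (ii), and $G_{j+1}$ has length $t_{j+1}$ and is preceded by $m$ standard gaps. Moreover $\{\beta v\}\leq\beta^2r-m<r$, which completes the induction.

If $k$ were odd, $G_k$ would have profile $B_v$ with $\lfloor\beta v\rfloor=m$. Then (ii) would give $\beta t_k\geq m$, contrary to $n<m$. So $k$ is even.

Each $G_j$ with $1\leq j\leq k$ is also followed by a standard gap. Indeed, $G_1$ is followed by $(0,1)$, and for $j\geq 2$ the gap $G_j$ is followed by the image of the standard gap preceding $G_{j-1}$. Thus both $G_{k-1}$ and $G_k$ lie between two standard gaps. Taking images, we find $\Phi(\one t_{k-1}\one)$ and $\Phi(\one t_k\one)$ in $\LL$. These contain the two required words.
\end{proof}

For Parry numbers we will exclude (II) by a counting argument. It needs every profile to occur with positive density.

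\begin{lem}\label{lem_density}
Suppose that the gaps of $\ZMB$ are bounded, and let $G$ be one of them. There is $\kappa>0$ such that, for all large $N$, the interval $I_N=(-\beta)^N(\ell,r)$ contains at least $\kappa\beta^N$ gaps with the profile of $G$.
\end{lem}

\begin{proof}
A cylinder of order $N$ is a maximal interval of positive length in $[\ell,r)$ on which the first $N$ digits of the $(-\beta)$-expansion are constant. Let $C_N$ be their number. The map $T^N$ is affine on each cylinder, and the lengths of the images add up to $\beta^N$. Choose $q$ with $\beta^q>2$, and let $\delta$ be the least length of a cylinder of order $q$. An interval of length $\lambda$ overlaps at most $2+\lambda/\delta$ such cylinders. Hence $C_{N+q}\leq2C_N+\beta^N/\delta$, and so $C_N\leq K\beta^N$ for some $K$.

The images shorter than $1/(2K)$ have total length at most $\beta^N/2$, and no image is longer than $1$. So at least $\beta^N/2$ images have length at least $1/(2K)$. Consequently, $I_N$ contains at least $\beta^N/2$ disjoint intervals with profiles $\pr{a,b}$, where $(a,b)$ belongs to a fixed finite family of subintervals of $(\ell,r)$.

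The interval $(a,b)$ itself has profile $\pr{a,b}$. It therefore suffices to show that $(-\beta)^p(a,b)$ contains a gap with the profile of $G$ for all large $p$. As the gaps are bounded, some $(-\beta)^i(a,b)$ contains a $(-\beta)$-integer. By Lemma~\ref{lem_limits}, it contains an interval with the same profile as $(0,\eta)$ or $(-\eta,0)$, for some $\eta>0$. A suitable iterated image of either of these contains the standard gap $(-\beta,1-\beta)$. Finally, the image of a standard gap contains a standard gap, and $G$ descends from $(0,1)$. Hence all sufficiently high iterated images of a standard gap contain a copy of $G$.
\end{proof}

Images of gaps are defined in the same way for any set $Y=c^{-1}\ZMB$, since $-\beta Y\subset Y$.

\begin{prop}\label{p_counting}
Let $\beta$ be a Parry number, let $Y=c^{-1}\ZMB$ with $c\neq0$, and suppose that $\LL(Y)\subset\LL^+$. Then the word of the image of any gap of $Y$ of length $g$ is a permutation of $\Phi(g)$. In particular, it has at most one short letter.
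\end{prop}

\begin{proof}
For a word $w$, let $\lambda(w)$ be the sum of its letters and $Q(w)$ the sum of their squares. Two short letters $x,y$ can be replaced by the letter $x+y$ if $x+y\leq1$, and by the letters $1$ and $x+y-1$ otherwise. This preserves $\lambda$ and increases $Q$, by $2xy$ or $2(1-x)(1-y)$. So if $W$ is the word of the image of a gap of length $g$, then
\[
Q(\Phi(g))-Q(W)\geq0\,,
\]
with equality only if $W$ is a permutation of $\Phi(g)$. We call this difference the defect of the gap.

By uniformity of frequencies, there is $\rho$ such that $Q(w)=\rho\lambda(w)+o(\lambda(w))$ uniformly for $w\in\LL^+$. Let $w_N$ be the word of the gaps of $Y$ contained in $c^{-1}I_N$, and $W_N$ the word of the union of their images. Both $W_N$ and $\Phi(w_N)$ belong to $\LL^+$, and they have the same sum $\beta\lambda(w_N)=O(\beta^N)$. The total defect of these gaps is therefore
\[
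Q(\Phi(w_N))-Q(W_N)=o(\beta^N)\,.
\]
The defect depends only on the profile. By Lemma~\ref{lem_density}, it is zero for every gap.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_language}

We first treat $c=\pm1$, which includes the implication $(5)\Rightarrow(1)$. Let $\widetilde\LL=\LL(-\ZMB)$ be the set of mirror images of the words in $\LL$. The idea is to show that $\LL^+$ contains both $\LL$ and $\widetilde\LL$. For Parry numbers, $\LL^+$ is known to be closed under reversal only in the confluent and the quadratic case (see~\cite{AFMP06}, where the non-simple case is credited to Bernat). The last step below is a direct argument in that spirit, valid for all $\beta$.

\begin{prop}\label{p_unscaled}
If $\LL\subset\LL^+$ or $\widetilde\LL\subset\LL^+$, then $\beta$ satisfies (1).
\end{prop}

\begin{proof}
All gaps of $\ZMB$ have length at most $1$, so Propositions~\ref{p_structure} and~\ref{p_words} apply. If $t_k=0$, then $d_\beta(1)=m^k0^\omega$. If $t_k>0$ and $t_{k+1}=0$, then $d_\beta(1)=m^kn0^\omega$ with $n\geq1$ and $k$ even. In both cases (1) holds. We assume that $t_{k+1}>0$, so that $k\geq2$, and derive a contradiction.

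We begin with an observation.
\begin{quote}
$(*)$ If $t_j\neq t_1$ for all $j\geq2$, then every letter $t_1$ in $u_\beta$ is preceded by $\one^m$, and $\widetilde\LL\not\subset\LL^+$.
\end{quote}
Indeed, $\Phi(\one)$ is then the only block containing $t_1$. So the word $t_{k+1}\one^nt_1$, which lies in $\widetilde\LL$ by Proposition~\ref{p_words}, is not in $\LL^+$.

\medskip
\emph{Step 1: alternative (I) holds.} If $\beta$ is a Parry number, (II) is excluded by Proposition~\ref{p_counting}. If it is not, $(*)$ applies. Then our hypothesis must be $\LL\subset\LL^+$, and the word in (II) is not in $\LL^+$. Since multiplication by $-\beta$ reverses the order of gaps, (I) gives
\begin{equation}\label{eq:PhiL}
\Phi(\widetilde\LL)\subset\LL\,,
\end{equation}
and every word of $\LL$ is a factor of a word in $\Phi(\widetilde\LL)$.

\medskip
\emph{Step 2: both $\LL$ and $\widetilde\LL$ are contained in $\LL^+$.} If $\widetilde\LL\subset\LL^+$, then $\LL\subset\LL^+$ by Step~1. Suppose that $\LL\subset\LL^+$. Any word of $\widetilde\LL$ is a factor of some $w$ with $\one w\one\in\widetilde\LL$. By~\eqref{eq:PhiL}, the word $t_1\Phi(w\one)$ occurs in $u_\beta$. It begins and ends with a short letter, so $\Phi(w\one)=\Phi(w')$ for some $w'\in\LL^+$.

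To conclude that $w'=w\one$, it is enough to check that a word $\one^sg$ with $g$ short has at most one factorization into blocks. If no $t_j$ vanishes, every block ends with a short letter, so $\one^sg$ is a single block. If some $t_j$ vanishes, the non-zero $t_j$ are distinct. Then only one block ends with $g$, and only one block has no short letter. The factorization is again unique. As a block determines its letter, $w\in\LL^+$.

\medskip
\emph{Step 3: the contradiction.} By Step~2 and $(*)$, we have $t_{q+1}=t_1$ for some $q\geq1$. The map $x\mapsto\{\beta x\}$ then permutes the short letters, and every block ends with a short letter. In particular, $\one^{m+1}\notin\LL^+$.

If $t_{k+1}\neq t_1$, the only block containing $t_{k+1}$ is $\Phi(t_k)=\one^nt_{k+1}$. So $\one^mt_{k+1}\notin\LL^+$. But this word lies in $\widetilde\LL$ by Proposition~\ref{p_words}.

If $t_{k+1}=t_1$, we use the word $t_k\one^mt_1\in\widetilde\LL$. Since $k\geq2$, relation~\eqref{eq:PhiL} gives
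\[
\one^nt_1(\one^mt_1)^m\one^mt_2\in\LL\,.
\]
Its mirror image $t_2(\one^mt_1)^{m+1}\one^n$ belongs to $\LL^+$. Each factor $\one^mt_1$ in it follows a short letter and is therefore the block $\Phi(\one)$. Hence $\one^{m+1}\in\LL^+$, a contradiction.
\end{proof}

The next proposition completes the proof of Theorem~\ref{thm_main}.

\begin{prop}\label{p_scaled}
If $\LL\subset\LL(c\ZBP)$ with $|c|\neq0,1$, then $\beta=\tau^2$ and $|c|=\tau$. For $\beta=\tau^2$ we have $\LL=\LL(\tau\ZBP)$.
\end{prop}

\begin{proof}
Put $Y=c^{-1}\ZMB$, so that $\LL(Y)\subset\LL^+$. Standard gaps become a letter $1/|c|=t_j$ with $j\geq1$, and thus $|c|>1$.

If $\beta$ is not a Parry number, $t_j$ occurs in $u_\beta=\Phi^j(u_\beta)$ only as the last letter of $\Phi^j(\one)$. Two gaps of length $t_j$ in $\ZBP$ thus differ by a translation of at least $\beta^j$. But the standard gaps $(0,1)$ and $(-\beta,1-\beta)$ give two such gaps in $Y$ which differ by a translation of $\beta/|c|<\beta$. So $\beta$ is a Parry number.

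By Proposition~\ref{p_counting}, the image of a gap of $\ZMB$ contains at most one gap shorter than $|c|$. In~\eqref{eq:standard} this forces $a=1$ and $\beta-1=|c|>1$. As $m\leq a+1$, we get $m=2$. The gap $G_1=(1-\beta,0)$ has profile $B_{\beta r}$, which ends with $\pr{\ell,0}$. Its image therefore begins with a standard gap. In $Y$, the gap $G_1$ has length $1$, so the word of its image is a permutation of $\one\one t_1$. It follows that $t_1=1/|c|$, i.e.\ $(\beta-2)(\beta-1)=1$. Hence $\beta=\tau^2$ and $|c|=\tau$.

Conversely, let $\beta=\tau^2$. The image of $A_r$ is $A_rB_{\beta r}$. The profile $B_{\beta r}$ falls under (iii) with $w=3-\beta-r$ and $\beta w=r$. Its image is
\[
\pr{0,\beta^2r}\pr{r,\beta^2r}\pr{\ell,0}=A_rB_{\beta r}B_{\beta r}\,.
\]
In $\tau^{-1}\ZMB$, the gaps $A_r$ and $B_{\beta r}$ have lengths $t_1$ and $1$. The words of their images are $t_1\one$ and $t_1\one\one$, the mirror images of $\Phi(t_1)$ and $\Phi(\one)$. So consecutive gaps with word $w$ have image with word $\widetilde{\Phi(w)}$. For this base $\LL^+$ is the language of the Fibonacci word, which is closed under reversal. By induction, all iterated images of $(0,1)$ give words in $\LL^+$. Thus $\LL(\tau^{-1}\ZMB)\subset\LL^+$, and equality follows from uniform recurrence.
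\end{proof}

\section{Proof of Theorem~\ref{thm_iso}}\label{sec_iso}

In this section $\beta>1$ is arbitrary, and all identities are understood up to null sets. The change of variable $x\mapsto r-x$ turns $T_{-\beta}$ into $T_-(x)=\{-\beta x\}$ on $(0,1)$. We write $T_+=T_\beta$. Each of $T_\pm$ has a unique absolutely continuous invariant probability measure $\mu_\pm$, which is ergodic~\cite{Ren57,IS09}. An isomorphism is a measure-preserving bijection $\theta$ between sets of full measure such that $\theta\circ T_+=T_-\circ\theta$.

The density $h_+$ of $\mu_+$ is positive on $(0,1)$. By Liao and Steiner~\cite[Theorems~2.1 and~2.2]{LS12}, the set $\Sigma$ on which the density $h_-$ of $\mu_-$ is positive satisfies
\begin{equation}\label{eq:support}
\begin{aligned}
&\Sigma=(0,1)&&\text{if }\beta\geq\tau\,,\\
&\Sigma\subset(0,s_2)\cup(s_1,1)&&\text{if }\beta<\tau\,,\text{ with equality if }\beta^3\geq\beta+1\,.
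\end{aligned}
\end{equation}

As in~\cite{Kal14}, we obtain isomorphisms from Markov partitions and obstructions from counting preimages. For the latter we use the operators
\[
(P_\varepsilon F)(x)=\sum_{T_\varepsilon(y)=x}F(y)\,,\qquad\varepsilon=\pm\,,
\]
which multiply integrals by $\beta$. Let $\chi_E$ be the indicator function of a set $E$, and abbreviate $\chi_x=\chi_{(0,x)}$. For $x\in[0,1]$,
\begin{equation}\label{eq:P}
P_\varepsilon\chi_x=\mathrm{const}+\varepsilon\chi_{\{\varepsilon\beta x\}}\,,
\end{equation}
and for $\varepsilon=+$ the constant is $\lfloor\beta x\rfloor$. If $\beta<\tau$, then $s_1=2-\beta<1/\beta$ and $s_2=(\beta-1)^2$. In this case, for $0\leq z\leq s_2$ and $s_1\leq y\leq1/\beta$,
\begin{equation}\label{eq:small}
P_-\chi_{(0,z)}=\chi_{(1-\beta z,1)}\,,\qquad P_-\chi_{(y,1)}=\chi_{(0,1-\beta y)}+\chi_{(s_1,1)}\,.
\end{equation}

\subsection{Sufficiency}

Let $(x_j)$ denote $(t_j)$ if $\varepsilon=+$ and $(s_j)$ if $\varepsilon=-$.

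\begin{lem}\label{lem_markov}
Suppose that $(x_j)$ takes finitely many values, and that there are sets $E_j\subset(0,1)$, with $|E_0|>0$, such that
\begin{itemize}
\item $|E_j|=x_j|E_0|$, and $E_i\subset E_j$ whenever $x_i\leq x_j$;
\item the atoms of the partition of $E_0$ generated by the $E_j$ are intervals, and the set of their endpoints contains $0$ and is invariant under $T_{-\varepsilon}$ modulo $1$;
\item $P_{-\varepsilon}\chi_{E_j}=\kappa_j\chi_{E_0}+\varepsilon\chi_{E_{j+1}}$ for some constants $\kappa_j$.
\end{itemize}
Then $T_+$ and $T_-$ are isomorphic.
\end{lem}

\begin{proof}
The intervals $(0,x_j)$ generate a Markov partition for $T_\varepsilon$, and the $E_j$ generate one for $T_{-\varepsilon}$ on $E_0$. The correspondence $(0,x_j)\leftrightarrow E_j$ matches their atoms and preserves normalized lengths. Integration shows that $\kappa_j$ is the constant in~\eqref{eq:P} for $x=x_j$. So for any atoms $I,J$, the number of affine branches from $I$ onto $J$ is the same for both maps.

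Coding points by their sequences of branches identifies each map, outside a countable set, with the shift on the one-sided paths of the same multigraph. A path of $N$ edges ending at $J$ corresponds to an interval of length $\beta^{-N}|J|$. We obtain a conjugacy which preserves normalized Lebesgue measure. By uniqueness of the invariant measures, it carries $\mu_\varepsilon$ to $\mu_{-\varepsilon}$.
\end{proof}

\begin{prop}
Each of the conditions (a), (b), (c) implies that $T_+$ and $T_-$ are isomorphic.
\end{prop}

\begin{proof}
Suppose that $(x_j)$ is non-increasing. The integers $\lfloor\varepsilon\beta x_j\rfloor$ form a bounded monotone sequence, so they are eventually constant. From then on, the difference $x_{j+1}-x_j$ is multiplied by $\varepsilon\beta$ at each step, and must be zero. Thus $(x_j)$ takes finitely many values. Put
\[
\sigma_{-1}=0\,,\qquad\sigma_j=x_0-x_1+\cdots+(-1)^jx_j\,,
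\]
and let $E_j$ be the interval with endpoints $\sigma_{j-1}$ and $\sigma_j$. These intervals are nested and have lengths $x_j$. The differences $E_j\setminus E_{j+1}$ are intervals too. From $\varepsilon\beta x_i\equiv x_{i+1}$ we get $-\varepsilon\beta\sigma_j\equiv\sigma_{j+1}\pmod1$ for $j\geq-1$. Applying~\eqref{eq:P} to $\chi_{E_j}=(-1)^j(\chi_{\sigma_j}-\chi_{\sigma_{j-1}})$ gives
\[
P_{-\varepsilon}\chi_{E_j}=\mathrm{const}+\varepsilon\chi_{E_{j+1}}\,.
\]
Lemma~\ref{lem_markov} now settles (a) and (b).

Under (c) we have $\beta<\tau$, $t_{2p+1}=0$ and
\[
1=t_0>t_2>\cdots>t_{2p}=\beta^{-1}>t_1>t_3>\cdots>t_{2p-1}=\beta^{-2}\,.
\]
Put $\Lambda=\beta(\beta-1)$, $z_i=\Lambda t_{2i}-(\beta-1)$ and $y_i=1-\Lambda t_{2i-1}$. Then
\[
0=z_p<\cdots<z_0=s_2<s_1<y_1<\cdots<y_p=\beta^{-1}<y_{p+1}=1\,,
\]
and $1-\beta y_i=z_i$, $1-\beta z_i=y_{i+1}$. Define
\[
E_{2i}=(0,z_i)\cup(s_1,1)\quad(0\leq i\leq p)\,,\qquad E_{2i-1}=(y_i,1)\quad(1\leq i\leq p)\,,
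\]
and $E_j=\emptyset$ for $j>2p$. We have $|E_j|=\Lambda t_j$. By~\eqref{eq:small}, $P_-\chi_{E_{2i-1}}=\chi_{E_{2i}}$ and $P_-\chi_{E_{2i}}=\chi_{E_0}+\chi_{E_{2i+1}}$ in the above ranges of $i$. So Lemma~\ref{lem_markov} applies with $\varepsilon=+$.
\end{proof}

\subsection{Necessity}

The following lemma rests on the classical fact that the Jacobian is an isomorphism invariant.

\begin{lem}\label{lem_jacobian}
An isomorphism $\theta$ carries Lebesgue measure on $(0,1)$ to normalized Lebesgue measure on $\Sigma$. Moreover, $P_+(F\circ\theta)=(P_-F)\circ\theta$ for every bounded measurable $F$ vanishing outside $\Sigma$.
\end{lem}

\begin{proof}
If $T_+$ is injective on $E$, then $\mu_+(T_+E)=\int_E\beta\,(h_+\circ T_+)/h_+\,d\mu_+$. The same formula holds for $T_-$ and subsets of $\Sigma$. Comparing the formulas for $E$ and $\theta(E)$, we obtain
\[
\frac{h_+\circ T_+}{h_+}=\frac{h_-\circ\theta\circ T_+}{h_-\circ\theta}\,.
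\]
So $(h_-\circ\theta)/h_+$ is $T_+$-invariant, and hence constant. This is the first statement. The second follows because $\beta^{-1}P_\pm$ is the adjoint of composition with $T_\pm$ with respect to Lebesgue measure.
\end{proof}

\begin{prop}
If $\beta\geq\tau$ and $T_+$, $T_-$ are isomorphic, then (a) or (b) holds.
\end{prop}

\begin{proof}
Integers satisfy (a), so let $\beta\notin\Z$. Then $s_1=1-t_1$ and $s_2=\{t_2-t_1\}$. If $t_2>t_1$, then $s_2=t_2-t_1<s_1$. We may therefore choose $\varepsilon$ so that $x_2\leq x_1$.

Put $P=P_\varepsilon$ and $a_j=\chi_{x_j}$. Since $\Sigma=(0,1)$, we can transport the indicator functions associated with the other sequence in~\eqref{eq:orbits} by $\theta$ or $\theta^{-1}$. By Lemma~\ref{lem_jacobian} and~\eqref{eq:P}, we get indicator functions $b_j$ of sets totally ordered by inclusion, such that
\[
a_0=b_0=1\,,\qquad Pa_j=\mathrm{const}+\varepsilon a_{j+1}\,,\qquad Pb_j=\mathrm{const}-\varepsilon b_{j+1}\,.
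\]
Let $F_j=a_0-a_1+\cdots+(-1)^ja_j$. Applying $P$, we see that $b_j=F_j$ implies that $b_{j+1}-F_{j+1}$ is constant.

Suppose that $x_0>x_1>\cdots>x_j>0$ for some $j\geq2$. We claim that $x_{j+1}\leq x_j$. For $1\leq i\leq j$, the function $F_i$ takes exactly the values $0$ and $1$. So $b_i=F_i$ for $i\leq j$ by induction, and
\[
b_{j+1}=F_j+(-1)^{j+1}a_{j+1}+\kappa
\]
for a constant $\kappa$. If $x_{j+1}>x_j$, the intervals
\[
U=\big(x_j,\min(x_{j-1},x_{j+1})\big)\,,\qquad V=\big(\max(x_1,x_{j+1}),1\big)
\]
are non-empty. On $V$ we have $b_1=1$ and $b_{j+1}=\kappa+1$. On $U$ we have $b_1=0$, while $b_{j+1}=\kappa-1$ for even $j$ and $b_{j+1}=\kappa+2$ for odd $j$.

For even $j$, two values of the indicator function $b_{j+1}$ differ by $2$, which is impossible. For odd $j$, we get $b_{j+1}=0$ on $V$ and $b_{j+1}=1$ on $U$. Then the sets given by $b_1$ and $b_{j+1}$ are not comparable. This proves the claim.

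Thus $(x_j)$ decreases strictly until it reaches $0$ or repeats a term, and afterwards it is constant.
\end{proof}

\begin{prop}
If $\beta<\tau$ and $T_+$, $T_-$ are isomorphic, then (c) holds.
\end{prop}

\begin{proof}
Put $E_j=\theta\big((0,t_j)\big)$. Then $E_0=\Sigma$, the sets $E_j$ are ordered like the numbers $t_j$, and Lemma~\ref{lem_jacobian} gives
\[
P_-\chi_{E_j}=d_{j+1}\chi_\Sigma+\chi_{E_{j+1}}\,.
\]
Since $\beta<\tau$, we have $d_1=1$, and every digit $1$ in $d_\beta(1)$ is followed by $0$.

We first determine $\Sigma$. A point $x\in E_1$ has two preimages in $\Sigma$, namely $(1-x)/\beta$ and $(2-x)/\beta$. In particular $x>s_1$, and so $(1-x)/\beta<s_1$. By~\eqref{eq:support} this preimage is smaller than $s_2$. Hence $E_1\subset(y_1,1)$, where $y_1=1-\beta s_2>s_1$.

As $t_2=\beta t_1>t_1$, we have $E_1\subset E_2$. Since $P_-\chi_{E_1}=\chi_{E_2}$, almost every $x\in E_1$ has a preimage in $E_1$, and this must be $(2-x)/\beta$. So $E_1$ is invariant under an orientation-reversing contraction with fixed point $2/(\beta+1)$. It follows that $y_1<2/(\beta+1)$, which is equivalent to $\beta^3>\beta+1$. By~\eqref{eq:support} and~\eqref{eq:small}, $\Sigma=(0,s_2)\cup(s_1,1)$ and $E_1=(y_1,1)$.

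Now suppose that $d_\beta(1)$ begins with $(10)^{i-1}1$ and that $E_{2i-1}=(y,1)$ with $s_1\leq y<1$. Then $d_{2i}=0$, so $E_{2i}=T_-(E_{2i-1})$, and this set contains $E_{2i-1}$. If $y>1/\beta$, the image $(s_1,2-\beta y)$ misses the points near $1$. Hence $y\leq1/\beta$. With $z=1-\beta y$, two applications of~\eqref{eq:small} give
\[
E_{2i}=(0,z)\cup(s_1,1)\,,\qquad P_-\chi_{E_{2i}}=\chi_\Sigma+\chi_{(1-\beta z,1)}\,.
\]
Therefore $d_{2i+1}=1$ and $E_{2i+1}=(1-\beta z,1)$, where $1-\beta z\geq y_1$. If $z=0$, then $t_{2i+1}=0$ and (c) holds with $p=i$. Otherwise we repeat the argument with $i+1$. The process stops, because $(10)^\omega$ represents $1$ only in base $\tau$.
\end{proof}

\section{Comments and examples}\label{sec_comments}

\begin{description}

\item[Non-confluent bases with isomorphic transformations.]
Condition (a) holds for all confluent Parry numbers. It also holds for $\tau^2$, where $d_\beta(1)=21^\omega$, and for the zero $\beta>1$ of $x^3-2x^2-x-1$, where $d_\beta(1)=2110^\omega$. The zero $\beta=2.2469\ldots$ of $x^3-2x^2-x+1$ has $d_\beta(1)=2(01)^\omega$ and so violates (a). It satisfies (b), since $s_1=3-\beta>s_2=s_3=\frac1{\beta+1}$.

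\item[Bases below the golden ratio.]
The smallest base in family (c) is the real zero $\beta=1.4655\ldots$ of $x^3-x^2-1$. Here the isomorphism can be checked by hand. The Markov partitions
\[
\begin{array}{llll}
T_+:&I_1=(0,t_1)\,,&I_2=(t_1,\beta^{-1})\,,&I_3=(\beta^{-1},1)\,,\\[1mm]
T_-:&I_1=(\beta^{-1},1)\,,&I_2=(s_1,\beta^{-1})\,,&I_3=(0,s_2)
\end{array}
\]
both have the transitions $I_1\to I_1\cup I_2$, $I_2\to I_3$, $I_3\to I_1$.

The argument given in~\cite{Kal14} for $\beta<\tau$ counts all preimages under $T_-$, including those outside $\Sigma$. These lie in a $\mu_-$-null set, so their number need not be preserved by an isomorphism. If one requires the conjugacy to preserve Lebesgue null sets of the whole interval in both directions, then $\Sigma=(0,1)$ is necessary, and exactly the families (a) and (b) remain.

\item[Remaining questions.]
Theorem~\ref{thm_main} compares words whose letters are the distances, up to a common scaling factor. We have not decided whether further bases appear if the letters may be renamed arbitrarily. Nor have we decided whether the opposite inclusion $\LL(\ZBP)\subset\LL(\ZMB)$ alone implies (1).

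\end{description}

\end{document}
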